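\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title{A short proof of the description of the exponential-logarithmic classes of surreal numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newenvironment{defn}{\begin{definition}\rm}{\end{definition}}
\newtheorem{remarque}[thm]{Remark}
\newenvironment{rem}{\begin{remarque}\rm}{\end{remarque}}
\newtheorem{notation}[thm]{Notation}
\newenvironment{nota}{\begin{notation}\rm}{\end{notation}}
\newenvironment{demo}[1][Proof.]{\par\medskip\noindent\textbf{\textit{#1}}\ }{\hfill$\Box$\par\medskip}

\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ind}{\operatorname{Ind}}
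\newcommand{\cat}{\mathbin{{}^{\frown}}}
\newcommand{\pl}{{\oplus}}
\newcommand{\mi}{{\ominus}}
\newcommand{\eq}{\sim_{\exp}}
\newcommand{\lle}{\ll_{\exp}}

\begin{document}
\maketitle

\section{Introduction.}

Conway's field $\No$ of surreal numbers \cite{conway} has an exponential map, whose theory is developed in H.~Gonshor's book \cite{gonshor}. Two positive infinite numbers are \textbf{exponentially equivalent} when each is bounded by an iterated exponential of the other. S.~Kuhlmann and M.~Matusinski described the resulting classes in \cite{KM}. They showed that a recursively defined map $a\mapsto\kappa_a$ enumerates the representatives \emph{of minimal length}, and they computed the sign sequences of these representatives and of all their iterated logarithms and exponentials \cite[Theorems 3.2, 3.4 and 4.3]{KM}. The purpose of this note is to give a short proof of the whole of this description (see Theorems \ref{theo:defi}, \ref{theo:classes} and \ref{theo:signs}). One formula is misprinted in the arXiv version of \cite{KM}, whose numbering we follow, and we prove it in corrected form (Remark \ref{rem:compare}).

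Parts of the description have been revisited since. A.~Berarducci and V.~Mantova \cite{BM} deduce quickly that $\kappa_a$ is log-atomic from their characterization of the log-atomic numbers. V.~Bagayoko and J.~van der Hoeven obtain the recursive description as a case of their theory of surreal substructures and convex partitions \cite[Theorem 6.7, Proposition 6.8 and Section 7.4]{BH}. Neither argument yields the sign sequences, and Bagayoko's formula for log-atomic numbers \cite{bagayoko} takes those of \cite{KM} as an input. In \cite{KM} they result from three transfinite inductions, each a computation with cuts. The first finds the sign sequence of an auxiliary map $\iota$. The second, over $\On\times\On$, evaluates Gonshor's map $h$ at extensions of the numbers $\iota_a$. The third, over $\On\times\N$, returns to $\kappa$.

Section \ref{sect:prelim} states the results of \cite{gonshor} that we use; nothing else about $\No$ is assumed. In Section \ref{sect:kappa} we construct $\kappa$ in the usual way. We then show that it meets every class by forming a single cut, where \cite{KM} uses an induction with several cases.

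Section \ref{sect:signs} treats the sign sequences and contains the main simplification. The map $\iota$ and the idea of passing through Gonshor's maps $g$ and $h$ come from \cite{KM}. We observe that, to evaluate $g$, one needs only one property of $c=\iota_a$:
\begin{center}
\emph{$g(x)$ extends $c$ if and only if the leading exponent of $x$ extends $c$.}
\end{center}
This property comes for free from the definition of $\kappa_a$, because the interval in which $\kappa_a$ is simplest is a union of exponential classes. Given it, the required values of $g$ follow from monotonicity, with no reference to the truncations of $a$ (Lemma \ref{lem:g}). A single induction on $a$ then suffices, and it does not distinguish between zero, successor and limit lengths.

\section{Preliminaries.}\label{sect:prelim}
\subsection{Simplicity and cuts.}

A \textbf{surreal number} is a sequence of signs $\pl,\mi$ indexed by an ordinal, its \textbf{length}. Numbers are ordered lexicographically, a missing sign being placed between $\mi$ and $\pl$. We write $a\leq_s b$ when $a$ is an initial segment of $b$, and say that $a$ is a \textbf{truncation} of $b$, or that $b$ \textbf{extends} $a$. The truncations of $a$ smaller than $a$ form a set $L_a$, and those larger than $a$ a set $R_a$. Their general elements are written $a^L$ and $a^R$.

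Concatenation is written $a\cat b$. The constant sequences of length $\lambda$ are $\lambda\pl$ and $\lambda\mi$, and $a^+$ is the order type of the pluses of $a$. \emph{Sums and products of ordinals are the ordinal operations.} The letter $n$ ranges over $\N=\{0,1,\ldots\}$.

We need three elementary properties of the lexicographic order (see \cite[Chapter 2]{gonshor}).
\begin{description}
\item[(S1)] We have $a\leq_s x$ if and only if $L_a<x<R_a$. In particular, the extensions of $a$ form a convex class.
\item[(S2)] For sets $L<R$, the class $\{x\ ;\ L<x<R\}$ has an element $\langle L\,|\,R\rangle$ which is a truncation of all its elements.
\item[(S3)] Let $c\leq_s x$. If $x>c\cat\mu\pl$ for all $\mu<\lambda$, then $c\cat\lambda\pl\leq_s x$. If $x<c\cat\mu\mi$ for all $\mu<\lambda$, then $c\cat\lambda\mi\leq_s x$.
\end{description}
The last one follows at once from (S1). An element of a class which is a truncation of all its elements is called \textbf{simplest}. It is then the unique element of minimal length.

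\subsection{The $\omega$-map and its sign sequences.}

\begin{thm}\label{theo:omega}
\begin{enumerate}
\item \cite[Theorems 5.1 to 5.4]{gonshor} The map $b\mapsto\omega^b$ is a strictly increasing morphism $(\No,+)\to(\No_{>0},\cdot)$ which extends ordinal exponentiation with base $\omega$. For each $x>0$ there is a unique number $\Ind x$ such that $x/n\leq\omega^{\Ind x}\leq nx$ for some $n>0$. Moreover $\omega^{\Ind x}\leq_s x$.
\item \cite[Theorem 5.11]{gonshor} The sign sequence of $\omega^b$ consists of one $\pl$, followed by the signs of $b$ in order, each repeated $\omega^{p+1}$ times, where $p$ is the order type of the pluses preceding it in $b$.
\end{enumerate}
\end{thm}

The map $\Ind$ is non-decreasing. By (2.), the $\omega$-map preserves $\leq_s$. Hence, for $x>0$:
\begin{equation}\label{eq:ind}
b\leq_s\Ind x\ \Rightarrow\ \omega^b\leq_s x.
\end{equation}
Since $\sum_{\mu<\lambda}\omega^{p+\mu+1}=\omega^{p+\lambda}$ for $\lambda>0$, (2.) also gives $(\omega^b)^+=\omega^{b^+}$ and, for $\lambda>0$:
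\begin{equation}\label{eq:blocks}
\omega^{b\cat\lambda\pl}=\omega^b\cat\omega^{b^++\lambda}\pl,\qquad
\omega^{b\cat\lambda\mi}=\omega^b\cat(\omega^{b^++1}\lambda)\mi.
\end{equation}
Let $\PP$ be the class of positive infinite numbers. We set $W(b):=\omega^{\omega^b}$, which defines a strictly increasing map $\No\to\PP$.

\subsection{The exponential map.}

\begin{thm}\label{theo:exp}
\begin{enumerate}
\item \cite[Chapter 10]{gonshor} The map $\exp$ extends the real exponential and restricts to an increasing bijection of $\PP$, with inverse $\log$. For $x\in\PP$ and all $n$, we have $\exp(x)>x^n$.
\item \cite[Theorems 10.11 and 10.12]{gonshor} There is an increasing bijection $g:\No_{>0}\to\No$, with inverse $h$, such that for all $x>0$:
$$\exp(\omega^x)=W(g(x)),\qquad g(x)=\langle \Ind x,\ g(x^L)\ |\ g(x^R)\rangle,$$
where $x^L$ ranges over $L_x\setminus\{0\}$. In particular, $g(x)>\Ind x$.
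\end{enumerate}
\end{thm}

\section{The kappa map and the exponential classes.}\label{sect:kappa}

We write $\exp^n$ and $\log^n$ for the iterates of $\exp$ and $\log$.

\begin{defn}
For $x,y\in\PP$, we write $x\eq y$ if $\log^n(x)\leq y\leq\exp^n(x)$ for some $n$, and $x\lle y$ if $\exp^n(x)<y$ for all $n$. The classes of $\eq$ are the \textbf{exponential classes}.
\end{defn}

Exactly one of $x\lle y$, $x\eq y$, $y\lle x$ holds. The relation $\lle$ is transitive and depends only on the classes of $x$ and $y$. (Negative infinite numbers are compared in \cite{KM} through their absolute values. As $x$ and $-x$ have the same length, it is enough to consider $\PP$.)

\begin{thm}\label{theo:defi}
There is a unique map $\kappa:\No\to\PP$ such that, for all $a$:
$$\kappa_a=\langle\exp^n(0),\ \exp^n(\kappa_{a^L})\ |\ \log^n(\kappa_{a^R})\rangle.$$
It has the following properties:
\begin{description}
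\item[(i)] if $a<b$, then $\kappa_a\lle\kappa_b$;
\item[(ii)] if $a=\langle L\,|\,R\rangle$, the formula remains true when $a^L$ and $a^R$ range over $L$ and $R$.
\end{description}
\end{thm}

When $a^L$ and $a^R$ range over sets $L$ and $R$, the numbers lying between the two sides of this cut form the class
$$I(L,R):=\{x\in\PP\ ;\ \kappa_l\lle x\textrm{ for all }l\in L,\textrm{ and }x\lle\kappa_r\textrm{ for all }r\in R\}.$$
\emph{It is a union of exponential classes.} We set $I_a:=I(L_a,R_a)$, so that the formula says that $\kappa_a$ is the simplest element of $I_a$.

\begin{demo}
The argument is the standard one, as in \cite{gonshor,KM}. Suppose that $\kappa$ is defined and satisfies (i) on the numbers of length less than $\alpha$. For $a$ of length $\alpha$ we have $\kappa_{a^L}\lle\kappa_{a^R}$, so the cut defines a number $\kappa_a\in I_a$. Let $a<b$ have length at most $\alpha$, and let $d$ be their longest common truncation. Then $d\in\{a\}\cup R_a$ and $d\in\{b\}\cup L_b$, whence $\kappa_a\lle\kappa_b$.

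Let $a=\langle L\,|\,R\rangle$. By (i), $\kappa_a\in I(L,R)$. No proper truncation of $a$ lies between $L$ and $R$. So each element of $L_a$ is at most some element of $L$, and each element of $R_a$ is at least some element of $R$. Thus $I(L,R)\subseteq I_a$, and $\kappa_a$ is simplest in $I(L,R)$ as well.
\end{demo}

\begin{thm}\label{theo:classes}
Every exponential class contains $\kappa_a$ for exactly one $a$, and $\kappa_a$ is its simplest element. Hence the numbers $\kappa_a$ are exactly the representatives of minimal length of the exponential classes.
\end{thm}

\begin{demo}
The class of $\kappa_a$ is contained in $I_a$, so $\kappa_a$ is its simplest element. Uniqueness of $a$ follows from (i).

Suppose that some $x\in\PP$ is equivalent to no $\kappa_a$. As $\kappa$ is injective, $A:=\{d\ ;\ \kappa_d\leq_s x\}$ is a set. It is the union of $L:=\{d\in A\ ;\ \kappa_d\lle x\}$ and $R:=\{d\in A\ ;\ x\lle\kappa_d\}$, and $L<R$ by (i). Put $a:=\langle L\,|\,R\rangle$. Since $x\in I(L,R)$, (ii) gives $\kappa_a\leq_s x$. So $a\in L\cup R$, which contradicts $L<a<R$.
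\end{demo}

\section{Sign sequences of the representatives.}\label{sect:signs}

As in \cite{KM}, we express the result through an auxiliary map $\iota$. We define it directly by its sign sequence.

\begin{nota}\label{nota:iota}
\begin{itemize}
\item Let $(e_p)_{p\in\On}$ be the increasing enumeration of $0$ and the ordinal \textbf{epsilon numbers}, that is, the ordinals $\epsilon=\omega^\epsilon$. Thus $e_0=0$ and $e_{1+p}=\epsilon_p$.
\item The number $\iota_a$ is obtained from $a$ by replacing each $\mi$ by $\omega$ minuses, and each $\pl$ by $e_{p+1}$ pluses, where $p$ is the order type of the pluses preceding it in $a$. We have $\iota_a^+=\sum_{p<a^+}e_{p+1}=e_{a^+}$.
\item We set $t_0(a):=1$ and $t_{n+1}(a):=\omega^{e_{a^+}+t_n(a)}$. So $t_1(a)=\omega^{e_{a^+}+1}$ and $t_{n+2}(a)=\omega^{t_{n+1}(a)}$. This sequence increases strictly to $e_{a^++1}$, the least epsilon number above $e_{a^+}$.
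\item We set $\delta_p:=\omega^{\omega^{e_p}+1}\,\omega^{e_p+1}$. So $\delta_0=\omega^3$, and $\delta_p=e_p^2\,\omega$ for $p>0$.
\end{itemize}
\end{nota}

\begin{lem}\label{lem:iota}
A number $b$ extends $\iota_a$ if and only if $b>\iota_{a^L}\cat t_n(a^L)\pl$ for all $a^L$ and $n$, and $b<\iota_{a^R}\cat n\mi$ for all $a^R$ and $n$.
\end{lem}

\begin{demo}
Stopping $\iota_a$ just before one of its pluses gives the elements of $L_{\iota_a}$. They are the numbers $\iota_d\cat\lambda\pl$ with $d\in L_a$ and $\lambda<e_{d^++1}$. Stopping it just before one of its minuses gives the elements of $R_{\iota_a}$. They are the numbers $\iota_d\cat n\mi$ with $d\in R_a$. As the $t_n(d)$ are cofinal in $e_{d^++1}$, the lemma follows from (S1).
\end{demo}

We can now state the sign sequence formulae.

\begin{thm}\label{theo:signs}
Let $a\in\No$ and $n\in\N$.
\begin{enumerate}
\item We have $\kappa_a=W(\iota_a)=\omega^{\omega^{\iota_a}}$ and:
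$$\log^n(\kappa_a)=W(\iota_a\cat n\mi),\qquad \exp^{n+1}(\kappa_a)=W(\iota_a\cat t_n(a)\pl).$$
In particular, all these numbers belong to $\omega^{\omega^{\No}}$.
\item The sign sequence of $\kappa_a$ consists of $\omega$ pluses, followed by one block for each sign of $a$. For a sign preceded by $p$ pluses in $a$, the block is $e_{p+1}\pl$ if the sign is $\pl$, and $(\delta_p\,\omega)\mi$ if it is $\mi$. Moreover:
$$\log^n(\kappa_a)=\kappa_a\cat(\delta_{a^+}\,n)\mi,\qquad \exp^{n+1}(\kappa_a)=\kappa_a\cat t_{n+2}(a)\pl.$$
\end{enumerate}
\end{thm}

The proof rests on the next lemma, which involves neither $\kappa$ nor $\iota$.

\begin{lem}\label{lem:g}
Let $c\in\No$ be such that, for all $x>0$:
\begin{equation}\tag{$*$}
c\leq_s\Ind x\ \Leftrightarrow\ c\leq_s g(x).
\end{equation}
Let $\epsilon$ be the least epsilon number greater than $c^+$. Then:
\begin{description}
\item[(a)] $g(\omega^{c\cat(n+1)\mi})=c\cat n\mi$ for all $n\in\N$;
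\item[(b)] $g(\omega^c\cat\lambda\pl)=c\cat(1+\lambda)\pl$ for all ordinals $\lambda<\epsilon$.
\end{description}
\end{lem}

\begin{demo}
To prove that $g(x)=y$, it is enough to check that
$$\Ind x<y,\qquad x\leq_s h(y),\qquad y\leq_s g(x).$$
Indeed, the second condition gives $g(x^L)<y<g(x^R)$. Together with the first, it places $y$ in the cut defining $g(x)$, so $g(x)\leq_s y$. The third then gives equality.

(a) We use induction on $n$. Put $y:=c\cat n\mi$ and $x:=\omega^{y\cat\mi}$.
\begin{itemize}
\item We have $\Ind x=y\cat\mi<y$.
\item The number $\Ind h(y)$ extends $c$ by $(*)$, and it is less than $g(h(y))=y$. By (S3) it extends $y\cat\mi$. So $x\leq_s h(y)$ by (\ref{eq:ind}).
\item The number $g(x)$ extends $c$ by $(*)$. For $k<n$, it is less than $g(\omega^{c\cat(k+1)\mi})=c\cat k\mi$. So $y\leq_s g(x)$ by (S3).
\end{itemize}

(b) We use induction on $\lambda$. Put $y:=c\cat(1+\lambda)\pl$ and $x:=\omega^c\cat\lambda\pl$.
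\begin{itemize}
\item We have $\lambda<\omega^{c^++1+\lambda}$, since otherwise $\lambda$ would be an epsilon number greater than $c^+$. By (\ref{eq:blocks}), $\omega^y$ is therefore $x$ followed by a non-empty block of pluses. Thus $\omega^c\leq x<\omega^y$, and $\Ind x\neq y$ because $\omega^{\Ind x}\leq_s x$. So $c\leq\Ind x<y$. By convexity, $\Ind x$ extends $c$.
\item The number $h(y)$ extends $\omega^c$ by $(*)$ and (\ref{eq:ind}). For $\mu<\lambda$, it is greater than $h(c\cat(1+\mu)\pl)=\omega^c\cat\mu\pl$. So $x\leq_s h(y)$ by (S3).
\item The number $g(x)$ extends $c$ by $(*)$, and $g(x)>\Ind x\geq c$. For $\mu<\lambda$, it is greater than $g(\omega^c\cat\mu\pl)=c\cat(1+\mu)\pl$. So $y\leq_s g(x)$ by (S3).
\end{itemize}
In both cases the three conditions hold.
\end{demo}

\begin{demo}[Proof of Theorem \ref{theo:signs} (1.).]
Two elements of $\PP$ are exponentially equivalent as soon as each is bounded by an integer power of the other. This applies to $\omega^x$ and $W(\Ind x)$ for $x>0$, and to $z$ and $\omega^{\Ind z}$ for $z\in\PP$. Since $W(g(x))=\exp(\omega^x)$, we get:
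\begin{equation}\label{eq:equiv}
W(g(x))\eq W(\Ind x),\qquad z\eq W(\Ind\Ind z).
\end{equation}

Suppose that (1.) holds for all proper truncations of $a$, and put $c:=\iota_a$. Apply $W$ to the inequalities of Lemma \ref{lem:iota}. By the induction hypothesis, they become $W(b)>\exp^{n+1}(\kappa_{a^L})$ and $W(b)<\log^n(\kappa_{a^R})$. So, for all $b\in\No$:
\begin{equation}\label{eq:cone}
c\leq_s b\ \Leftrightarrow\ W(b)\in I_a.
\end{equation}
As $I_a$ is a union of exponential classes, (\ref{eq:equiv}) and (\ref{eq:cone}) have two consequences. First, every $z\in I_a$ satisfies $c\leq_s\Ind\Ind z$, hence $W(c)\leq_s z$ by two applications of (\ref{eq:ind}). Since $W(c)\in I_a$, this proves that $\kappa_a=W(c)$. Second, $c$ satisfies $(*)$, so Lemma \ref{lem:g} applies, with $\epsilon=e_{a^++1}$.

Write $t_n$ for $t_n(a)$. Part (a) of the lemma, and part (b) for $\lambda=0$ and for the infinite ordinal $\lambda=t_{n+1}$, give with (\ref{eq:blocks}):
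\begin{gather*}
g(\omega^{c\cat(n+1)\mi})=c\cat n\mi,\qquad g(\omega^c)=c\cat t_0\pl,\\
g(\omega^{c\cat t_n\pl})=g(\omega^c\cat t_{n+1}\pl)=c\cat t_{n+1}\pl.
\end{gather*}
Since $\exp(W(b))=W(g(\omega^b))$, the map $\exp$ sends each term of the sequence
$$\ldots,\ W(c\cat2\mi),\ W(c\cat\mi),\ W(c),\ W(c\cat t_0\pl),\ W(c\cat t_1\pl),\ \ldots$$
to the next one. This is (1.) for $a$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{theo:signs} (2.).]
If $b^+=e_p$ and $\lambda>0$, two applications of (\ref{eq:blocks}) give:
$$W(b\cat\lambda\pl)=W(b)\cat\omega^{\omega^{e_p+\lambda}}\pl,\qquad W(b\cat\lambda\mi)=W(b)\cat(\delta_p\,\lambda)\mi.$$
Take $b=\iota_d$, where $d$ is a proper truncation of $a$ and $p=d^+$. Then $W$ turns the next block of $\iota_a$, which is $e_{p+1}\pl$ or $\omega\mi$, into $e_{p+1}\pl$ or $(\delta_p\,\omega)\mi$ respectively. Moreover $W(0)=\omega$, and $W$ commutes with unions of non-empty $\leq_s$-chains by Theorem \ref{theo:omega} (2.). This gives the sign sequence of $\kappa_a=W(\iota_a)$. The last two formulae follow from (1.) on taking $b=\iota_a$, with $\lambda=n$ and $\lambda=t_n(a)$ respectively.
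\end{demo}

\begin{rem}\label{rem:compare}
We compare these statements with those of \cite{KM}.
\begin{enumerate}
\item The ordinals $e_p$ and $t_n(a)$ are written there $\epsilon_{\flat p}$ and $\Omega^n(\epsilon_{\flat a^+}+1)$. Lemma \ref{lem:iota} shows that $\iota_a=\langle\iota_{a^L}\cat t_n(a^L)\pl\ |\ \iota_{a^R}\cat n\mi\rangle$. This is the recursion of \cite[Lemma 4.2]{KM}, so the two maps $\iota$ coincide. For $c=\iota_a$, the conclusions of Lemma \ref{lem:g} correspond to cases of \cite[Lemma 4.4]{KM}. Special values of this kind go back to \cite[Theorems 10.14 and 10.15]{gonshor}.

\item Write $a=\alpha_0\pl\cat\beta_0\mi\cat\alpha_1\pl\cat\beta_1\mi\cat\cdots$ and $\gamma_\mu:=\sum_{\nu\leq\mu}\alpha_\nu$. Collecting equal signs in Theorem \ref{theo:signs} (2.) gives the form used in \cite{KM}:
$$\kappa_a=W(e_{\gamma_0})\pl\cat(\delta_{\gamma_0}\omega\beta_0)\mi\cat e_{\gamma_1}\pl\cat(\delta_{\gamma_1}\omega\beta_1)\mi\cat\cdots,$$
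where the block $e_{\gamma_\mu}\pl$ is omitted if $\mu$ is a limit and $\alpha_\mu=0$. The factor $\delta_p\,\omega$ equals $\omega^4$ for $p=0$ and $e_p^2\omega^2$ for $p>0$. It is the factor $(\omega^{\omega^{e_p}}\omega)^2$ of \cite{KM}, the square being taken in the field $\No$. For instance, $\kappa_0=\omega$, $\kappa_1=\epsilon_0$ and $\kappa_{-1}=\omega^{\omega^{-\omega}}=\omega\pl\cat\omega^4\mi$.

\item In the arXiv version of \cite[Theorem 4.3 (2.)]{KM}, the number of minuses following $\kappa_a$ in $\log^n(\kappa_a)$ is printed as $\epsilon_{\flat a^+}\omega n$. For $a=0$ this would give $\log\omega=\omega$. The value that follows from part (1.) of that theorem is $\delta_{a^+}n$, as above. For instance, $\log\omega=\omega^{\omega^{-1}}=\omega\pl\cat\omega^3\mi$.
\end{enumerate}
\end{rem}

\end{document}
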